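\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ph}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\ad}{\operatorname{ad}}

\title[Higher symmetries from translation invariants]
{Higher symmetries of the powers of the Laplacian from translation invariants}
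\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Gover and \v Silhan which
classify the symmetries of $\Delta^k$, and of the GJMS operators on
conformally flat manifolds, and which present the symmetry algebra by
generators and relations. All $k\geq 1$, all signatures and all
dimensions $n\geq 3$ are treated at once. The proof rests on the fact
that a finite dimensional module for the conformal algebra is generated
by its translation invariant vectors. This reduces the problem to
operators with constant coefficients. No tractor calculus, BGG
resolution or classification of invariant operators is used.
\end{abstract}

\maketitle

\section{Introduction}

A linear differential operator $S$ is called a symmetry of an operator
$P$ when $PS=S'P$ for a further differential operator $S'$. Such an $S$
acts on the solutions of $P$. For the Laplacian in dimension three,
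symmetries of order two were studied in connection with separation of
variables \cite{BKM}. Eastwood \cite{Ea} determined the symmetries of
$\Delta$ of every order in dimensions $n\geq 3$, together with the
algebra they form, and Eastwood and Leistner \cite{EL} did the same for
$\Delta^2$. Gover and \v Silhan \cite{GS} solved the problem for all
powers $\Delta^k$. They showed that the symmetries are parametrised by
generalised conformal Killing tensors, and that they form an explicit
quotient of the tensor algebra of $\fg=\so(s+1,s'+1)$. Earlier results in
this direction appear, without full proofs, in \cite{SS}.

Several proofs are now available. The one in \cite{GS} constructs
symmetries by tractor calculus. It constrains their symbols by means of a
second filtration and a family of binomial determinants, and it takes the
structure of the spaces of Killing tensors from the
Bernstein--Gelfand--Gelfand (BGG) resolution \cite{Le}. Michel \cite{Mi}
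uses conformally equivariant quantisation \cite{DLO}, the classification
of conformally invariant operators between spaces of symbols, and again
the BGG resolution. Bekaert and Grigoriev \cite{BG} use BRST methods.
Levasseur and Stafford \cite{LS} pass by Fourier transform to
differential operators on a non-reduced quadric, and reduce to the case
$k=1$ \cite{LSS} by the theory of highest weight modules. For $k=1$ and
$n$ even, Slipper \cite{Sl} has recently given a proof by
$\cD$-modules on the conformal compactification.

The purpose of this article is to prove the results of \cite{GS}, stated
as Theorems \ref{main}, \ref{flat} and \ref{alg} below, by a more
elementary argument. The idea is to avoid solving the equations for the
symbol of a symmetry. It is enough to know that, modulo trivial
symmetries, the possible symbols of a given degree form a finite
dimensional space, and a crude consequence of the symmetry condition
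already shows this. That space is a $\fg$-module, so it is generated by
its translation invariant elements. These have constant coefficients, so
they are polynomials in the translations, which belong to $\fg$. Hence
every symmetry is equivalent to a polynomial in the first order ones. The
same reasoning solves the generalised conformal Killing equations,
produces the canonical symmetries, and identifies the ideal of trivial
symmetries.

Beyond linear algebra, the classification uses Weyl's theorem on complete
reducibility and Hilbert's Nullstellensatz. For the relations in the
algebra we also use the two fundamental theorems of invariant theory for
$SL_2$, which are stated in Section \ref{algsec}.

The individual ingredients are not new. The realisation of $\fg$ on the
null cone goes back to Dirac \cite{Di} and is the basis of \cite{Ea,EL}.
We work with symbols as Michel does; the equality in Proposition
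\ref{killing}, and the approach to the relations through the moment map,
are in \cite{Mi}. Lemma \ref{finite} is a case of the classical criterion
for a system to be of finite type, cf.\ \cite{Sp}. The study of operators
on which $\fg$ acts locally finitely is central to the work on Kostant's
problem, see \cite{Jo}, and to \cite{LS}, which is closest in spirit to
our argument. Invariance under translations and dilations is also the
starting point of \cite{SS}. Our contribution is to obtain the local
finiteness directly, and to show that the theorems then follow from Lemma
\ref{generate}.

\section{The main theorems}

\subsection{Symmetries and trivial symmetries}

Let $\E^{s,s'}$ denote $\R^n$ with a constant metric $g$ of signature
$(s,s')$, where $n=s+s'\geq 3$. Indices are raised and lowered with $g$,
repeated indices are summed, and $\Delta=\pa^a\pa_a$. We fix an integer
$k\geq1$ and a non-empty connected open set $U\subseteq\E^{s,s'}$, which
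may be the whole space. The algebra of linear differential operators on
$U$ with smooth coefficients is denoted by $\cD$.

A \emph{symmetry} of $\Delta^k$ is a pair $(S,S')$ in $\cD$ with
$\Delta^kS=S'\Delta^k$. It is \emph{trivial} if it has the form
$(T\Delta^k,\Delta^kT)$. Since $T\Delta^k=0$ forces $T=0$, the operator
$S$ determines $S'$, and we also call $S$ itself a symmetry. In this
language the symmetries form a subalgebra of $\cD$, in which the trivial
ones form the two-sided ideal $\cD\Delta^k$. We write $\cA_k$ for the
quotient.

\subsection{Symmetries of $\Delta^k$ in flat space}

For integers $p,r\geq0$, let $\cK^p_r$ be the space of smooth symmetric
trace-free tensor fields $\ph^{a_1\dots a_p}$ on $U$ such that
\begin{equation}\label{ck}
\pa^{(b_0}\cdots\pa^{b_{2r}}\ph^{a_1\dots a_p)_0}=0 .
\end{equation}
Here $(\cdots)_0$ denotes the symmetric trace-free part. These are the
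\emph{generalised conformal Killing tensors} of \cite{NP,EL,GS}.

\begin{theorem}[{\cite[Theorem 2.1]{GS}}]\label{main}
To each $\ph\in\cK^p_r$ there is canonically associated a symmetry
$(S_\ph,S'_\ph)$ of $\Delta^k$, depending linearly on $\ph$, in which
both operators have leading term
\begin{equation}\label{lead}
\ph^{a_1\dots a_p}\pa_{a_1}\cdots\pa_{a_p}\Delta^r .
\end{equation}
The assignment $\ph\mapsto S_\ph$ induces a linear isomorphism
\[
\bigoplus_{p\geq0}\ \bigoplus_{r=0}^{k-1}\cK^p_r\longrightarrow\cA_k .
\]
\end{theorem}

Thus every symmetry is, modulo trivial ones, a unique finite sum of
canonical symmetries with $r<k$.

\subsection{The GJMS operators on conformally flat manifolds}

Let $(M,c)$ be a locally conformally flat manifold of signature $(s,s')$,
and let $\cE[w]$ denote the densities of conformal weight $w$. The GJMS
operator \cite{GJMS}
\[
P_k:\cE[k-\tfrac n2]\longrightarrow\cE[-k-\tfrac n2]
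\]
is the conformally invariant operator which equals $\Delta^k$ in every
local flat scale. Likewise \eqref{ck} is the expression, in every local
flat scale, of a conformally invariant equation for symmetric trace-free
contravariant tensors of weight $2r$. Symmetries of $P_k$ are defined as
above, with $S$ acting on $\cE[k-\frac n2]$ and $S'$ on
$\cE[-k-\frac n2]$.

\begin{theorem}[{\cite[Theorem 2.4]{GS}}]\label{flat}
Each solution $\ph$ of this equation on $M$ canonically determines a
symmetry $(S_\ph,S'_\ph)$ of $P_k$ on $M$, in which both operators have
leading term $\ph^{a_1\dots a_p}\nabla_{a_1}\cdots\nabla_{a_p}\Delta^r$.
It is non-trivial if $\ph\neq0$ and $r<k$. Locally, and modulo trivial
symmetries, every symmetry of $P_k$ is a sum of such pairs with $r<k$.
\end{theorem}

\subsection{The structure of the algebra}

Let $\V=\R e_0\oplus\R^n\oplus\R e_\infty$. We give it the metric $h$
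which restricts to $g$ on $\R^n$, and for which $e_0,e_\infty$ are null,
orthogonal to $\R^n$, and satisfy $h(e_0,e_\infty)=1$. Capital indices
refer to the basis $e_0,e_1,\dots,e_n,e_\infty$. Put
$\fg=\so(\V)\cong\Lambda^2\V$, with Killing form
$\langle u,v\rangle=\operatorname{tr}(\ad u\ad v)$. We regard the
symmetric powers $\odot^m\fg$ as subspaces of $\otimes^m\fg$, and write
$\boxtimes^m\V$ for the trace-free part of $\odot^m\V$.

The usual decomposition of curvature tensors gives
\begin{equation}\label{gg}
\fg\otimes\fg=
\underbrace{(\fg\boxtimes\fg)\oplus\boxtimes^2\V\oplus\R\Omega
\oplus\Lambda^4\V}_{\odot^2\fg}\ \oplus\ \Lambda^2\fg .
\end{equation}
Here $\fg\boxtimes\fg$ consists of the tensors with Weyl curvature
symmetries, and $\Omega$ is the inverse of the Killing form. The
components of $u\otimes v$ in the first two summands are denoted by
$u\boxtimes v$ and $u\bullet v$. Next, the formula
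\begin{equation}\label{incl}
z^{2k}\longmapsto\bigl(h^{AB}(z\wedge e_A)\odot(z\wedge e_B)\bigr)^k,
\qquad z\in\V,
\end{equation}
defines a $\fg$-map $\odot^{2k}\V\to\odot^{2k}\fg$. It embeds the
irreducible module $\boxtimes^{2k}\V$ in $\odot^{2k}\fg$, and we shall
see that there is no other copy.

\begin{theorem}[{\cite[Theorem 2.5]{GS}}]\label{alg}
The algebra $\cA_k$ is the quotient of the tensor algebra
$\bigotimes\fg$ by the two-sided ideal generated by the elements
\begin{equation}\label{gen}
u\otimes v-u\boxtimes v-u\bullet v-\tfrac12[u,v]
+\frac{(n-2k)(n+2k)}{4n(n+1)(n+2)}\langle u,v\rangle,
\qquad u,v\in\fg,
\end{equation}
and by the image of $\boxtimes^{2k}\V$ in $\otimes^{2k}\fg$.
\end{theorem}

As $U$ is arbitrary, this also describes the local symmetries of $P_k$.

\section{Conformal symbol calculus}

\subsection{Symbols}

Let $\cS=C^\infty(U)[\xi_1,\dots,\xi_n]$, graded by degree in $\xi$. An
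operator $S$ of order at most $m$ has a symbol $\sigma_m(S)\in\cS_m$, and
symbols multiply under composition. Put
\[
Q=\xi^a\xi_a,\qquad G=\xi^a\pa_a .
\]
The polynomial $Q$ is irreducible over $\C$, because $n\geq3$. It is not
a zero divisor in $\cS$, and it commutes with $G$. For $S$ of order at
most $m$ we have
\begin{equation}\label{symb}
\sigma_{m+1}([\Delta,S])=2G\sigma_m(S),\qquad
S\in\cD\Delta^k\ \Longrightarrow\ \sigma_m(S)\in Q^k\cS .
\end{equation}

We write $\ph$ also for the polynomial
$\ph^{a_1\dots a_p}\xi_{a_1}\cdots\xi_{a_p}$. The decomposition of
symmetric tensors into trace-free parts reads
\begin{equation}\label{harm}
\cS_m=\bigoplus_{p+2r=m}\cS^p_r,\qquad
\cS^p_r=\{Q^r\ph:\ph\text{ trace-free of rank }p\},
\end{equation}
and the summands with $r\geq k$ make up $\cS_m\cap Q^k\cS$. Equation
\eqref{ck} becomes
\[
G^{2r+1}\ph\in Q\cS .
\]
From now on we regard $\cK^p_r$ as a subspace of $\cS^p_r$, by sending
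$\ph$ to the symbol $Q^r\ph$ of \eqref{lead}.

\subsection{The conformal algebra}\label{confalg}

Let $e_{AB}=e_A\wedge e_B\in\fg$ act on functions of $X\in\V$ by the
vector field
\[
L_{AB}=X_A\pa_B-X_B\pa_A,
\]
which is tangent to the null cone. A function $f$ on $U$ determines a
function homogeneous of degree $w$ on part of this cone, with value
$t^wf(x)$ at $t(e_0+x-\frac12x^bx_b\,e_\infty)$ for $t>0$. In this way
$\fg$ acts on $C^\infty(U)$. The elements $e_\infty\wedge e_a$,
$e_a\wedge e_b$, $e_0\wedge e_\infty$ and $e_0\wedge e_a$ act,
respectively, by
\[
\pa_a,\qquad x_a\pa_b-x_b\pa_a,\qquad E-w,\qquad
x_a(E-w)-\tfrac12x^bx_b\,\pa_a,
\]
where $E=x^b\pa_b$. Taking $w=0$ identifies $\fg$ with a Lie algebra of
vector fields. Each $v\in\fg$ satisfies
\begin{equation}\label{ckv}
\pa_av_b+\pa_bv_a=2\rho g_{ab},\qquad \Delta v^a=(2-n)\pa^a\rho,
\end{equation}
for an affine function $\rho$. For general $w$ it acts by
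$L^w_v=v^a\pa_a-w\rho$, which is the Lie derivative on $\cE[w]$.

Let $\ft\subset\fg$ be the span of the translations $\pa_a$. The
eigenvalues of $\ad E$ on $\fg$ are $-1,0,1$, and $\ft$ is the eigenspace
for $-1$. Therefore
\begin{equation}\label{eigen}
\odot^m\ft\ \text{ is the $(-m)$-eigenspace of $E$ in }\odot^m\fg .
\end{equation}

The algebra $\fg$ acts on $\cD$ by commutators with the $L^w_v$. This
preserves order, and the induced action on symbols is by
\[
H_v=v^a\pa_a-(\pa_av^b)\,\xi_b\frac{\pa}{\pa\xi_a}.
\]
In both $\cD$ and $\cS$, the elements killed by $\ft$ are those with
constant coefficients. We have $\fg$-equivariant algebra homomorphisms
\[
\pi_w:\textstyle\bigotimes\fg\to\cD,\quad v\mapsto L^w_v,
\qquad\qquad
\mu:\textstyle\bigodot\fg\to\cS,\quad v\mapsto v^a\xi_a,
\]
and $\sigma_m(\pi_w(F))=\mu(F)$ for $F\in\odot^m\fg$. Note that $\mu$
maps $\odot^m\ft$ isomorphically onto the space $\R[\xi]_m$ of constant
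symbols of degree $m$.

\begin{lemma}\label{invariance}
{\rm(i)} $\Delta^k\pi_{k-n/2}(F)=\pi_{-k-n/2}(F)\Delta^k$ for all
$F\in\bigotimes\fg$.

{\rm(ii)} The spaces $\cS^p_r$ and $\cK^p_r$ are $\fg$-submodules of
$\cS$.
\end{lemma}

\begin{proof}
(i) It suffices to take $F=v\in\fg$. From \eqref{ckv},
\[
\Delta L^w_v=L^{w-2}_v\Delta-(n+2w-2)B,\qquad B=(\pa^a\rho)\pa_a,
\]
and $B$ commutes with $\Delta$. Apply this $k$ times, starting from
$w=k-\frac n2$. The coefficient of $B\Delta^{k-1}$ in the result is
$-2\sum_{j=0}^{k-1}(k-1-2j)=0$.

(ii) From \eqref{ckv},
\[
H_vQ=-2\rho Q,\qquad
[H_v,G]=-2\rho G+Q(\pa_a\rho)\frac{\pa}{\pa\xi_a}.
\]
Put $H^j=H_v-2j\rho$, so that $H_v(Q^r\ph)=Q^rH^r\ph$. At each point
$\pa_av^b$ is the sum of a skew map and a scalar, so $H^r$ preserves
trace-free tensors. Thus $\cS^p_r$ is a submodule. The operators $G$ and
$H^j$ descend to $\cS/Q\cS$, where
\[
GH^j=H^{j-1}G-2j\beta,\qquad \beta=\xi^a\pa_a\rho,
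\]
and $\beta$ commutes with $G$. Apply this for $j=r,r-1,\dots,-r$. The
terms in $\beta$ cancel, leaving $G^{2r+1}H^r=H^{-r-1}G^{2r+1}$ on
$\cS/Q\cS$. Hence $\cK^p_r$ is a submodule.
\end{proof}

\section{Translations and finite dimensional modules}

The following two lemmas are the tools for the rest of the article.

\begin{lemma}\label{generate}
If a $\fg$-module is a sum of finite dimensional submodules, then it is
generated by its vectors killed by $\ft$.
\end{lemma}

\begin{proof}
By Weyl's theorem the module is a sum of finite dimensional irreducible
modules, so it is enough to find a non-zero vector killed by $\ft$ in
each of these. In the complexification, take an eigenvector of $E$ whose
eigenvalue has least real part. It is killed by $\ft$, since
$[E,\pa_a]=-\pa_a$, and so are its real and imaginary parts.
\end{proof}

\begin{lemma}\label{finite}
For any $m\geq 0$ and $N,\ell\geq1$, the space
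$\{\sigma\in\cS_m: G^N\sigma\in Q^\ell\cS\}$ has finite dimensional image
in $\cS/Q^\ell\cS$.
\end{lemma}

\begin{proof}
Let $R=\C[\xi]/(Q^\ell)$, graded by degree. The class of $\sigma$ is a
smooth function $u:U\to R_m$. It satisfies $A(\pa)u=0$, where
$A(\eta):R_m\to R_{m+N}$ is multiplication by $(\eta_a\xi^a)^N$. For
$0\neq\eta\in\C^n$ this map is injective, because the irreducible
polynomial $Q$ does not divide $\eta_a\xi^a$. So the minors of $A(\eta)$
of size $\dim R_m$ have no common zero other than $\eta=0$. By the
Nullstellensatz, the ideal they generate contains all monomials of some
degree $d$. By Cramer's rule, $a(\pa)u=0$ for each such minor $a$. Hence
all derivatives of $u$ of order $d$ vanish, and $u$ is a polynomial of
degree less than $d$.
\end{proof}

Let $\cK_m\subseteq\cS_m$ be the $\fg$-submodule generated by
$\R[\xi]_m$.

\begin{proposition}\label{killing}
Every finite dimensional submodule of $\cS_m$ lies in $\cK_m$, and
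\[
\cK_m=\mu(\odot^m\fg)=\bigoplus_{p+2r=m}\cK^p_r .
\]
\end{proposition}

\begin{proof}
The first claim is immediate from Lemma \ref{generate}. It follows that a
finite dimensional submodule of $\cS_m$ which contains $\R[\xi]_m$ equals
$\cK_m$. This applies to $\mu(\odot^m\fg)$. It also applies to
$\bigoplus\cK^p_r$. Indeed, constant tensors solve \eqref{ck}, each
$\cK^p_r$ is a submodule by Lemma \ref{invariance}, and each is finite
dimensional by Lemma \ref{finite} with $\ell=1$, because a trace-free
$\ph$ is determined by its class modulo $Q$.
\end{proof}

For $m=1$ this says that $\fg$ consists of all the conformal Killing
fields on $U$.

\begin{remark}
The vectors in $\cK^p_r$ killed by $\ft$ are the constant trace-free
tensors. They form an irreducible $\so(s,s')$-module, on which $E$ acts
by $-(p+2r)$. Every irreducible summand of $\cK^p_r$ contributes to this
module, so $\cK^p_r$ is irreducible, with Young diagram $(p+2r,p)$. This
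is the fact that \cite{GS,Mi} take from the BGG resolution. We shall not
need it.
\end{remark}

\section{Construction of the canonical symmetries}

By Proposition \ref{killing}, a generalised conformal Killing tensor is a
polynomial in conformal Killing fields. There is a preferred way to write
it as one.

\begin{lemma}\label{split}
The kernel of $\mu:\odot^m\fg\to\cK_m$ has exactly one $\fg$-invariant
complement $N_m$, namely the submodule generated by $\odot^m\ft$.
\end{lemma}

\begin{proof}
An invariant complement $N$ exists by Weyl's theorem. By \eqref{eigen},
$\odot^m\ft$ is the sum of its intersections with $\ker\mu$ and with $N$.
The first intersection is zero, so $\odot^m\ft\subseteq N$. Now $\mu$ is
an isomorphism $N\to\cK_m$ which carries $\odot^m\ft$ onto the generating
subspace $\R[\xi]_m$. Hence $\odot^m\ft$ generates $N$.
\end{proof}

\begin{definition}\label{can}
For $\ph\in\cK^p_r$, let $F_\ph$ be the element of $N_{p+2r}$ with
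$\mu(F_\ph)=Q^r\ph$, and put
\[
S_\ph=\pi_{k-n/2}(F_\ph),\qquad S'_\ph=\pi_{-k-n/2}(F_\ph).
\]
\end{definition}

By Lemma \ref{invariance}(i) this pair is a symmetry of $\Delta^k$. Both
operators have symbol $Q^r\ph$, that is, leading term \eqref{lead}. This
proves the first assertion of Theorem \ref{main}.

\begin{remark}
The map $\ph\mapsto S_\ph$ is the only $\fg$-equivariant linear map
$\cK^p_r\to\cD$ with leading term \eqref{lead}. For under any such map, a
constant $\ph$ goes to an operator with constant coefficients which is
homogeneous of degree $p+2r$, and so equals \eqref{lead}; and the
constant $\ph$ generate $\cK^p_r$. The same holds for $S'_\ph$. Our
canonical symmetries therefore agree with those of \cite{GS} and
\cite{Mi}.
\end{remark}

\section{Classification of leading terms}

\begin{proposition}\label{leading}
Let $S$ be a symmetry of $\Delta^k$ of order at most $m$, and write
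$\sigma_m(S)=\sum_rQ^r\ph_r$ as in \eqref{harm}. Then $\ph_r$ solves
\eqref{ck} for every $r<k$.
\end{proposition}

\begin{proof}
The operator $(\ad\Delta)^{2k-1}S$ is a linear combination of terms
$\Delta^iS\Delta^j$ with $i+j=2k-1$. In each of them $j\geq k$ or
$i\geq k$. In either case the term lies in $\cD\Delta^k$, because
$\Delta^kS=S'\Delta^k$. So \eqref{symb} gives
\begin{equation}\label{crude}
G^{2k-1}\sigma_m(S)\in Q^k\cS .
\end{equation}

Let $W\subseteq\cS_m$ be the space of truncated symbols
$\sum_{r<k}Q^r\ph_r$ of all symmetries of order at most $m$. It injects
into $\cS/Q^k\cS$, so it is finite dimensional by \eqref{crude} and Lemma
\ref{finite}. It is also a $\fg$-submodule: the commutator
$[L_v^{k-n/2},S]$ is again a symmetry of order at most $m$, and
truncation commutes with $\fg$ by Lemma \ref{invariance}(ii). Proposition
\ref{killing} now gives $W\subseteq\bigoplus_{p+2r=m}\cK^p_r$.
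\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ and $\ph_r$ be as in Proposition \ref{leading}. Choose $T\in\cD$
so that $T\Delta^k$ has order at most $m$ and symbol
$\sum_{r\geq k}Q^r\ph_r$. Then
\[
S-\sum_{r<k}S_{\ph_r}-T\Delta^k
\]
is a symmetry of order less than $m$. By induction on the order, the map
in the theorem is surjective.

Consider next a sum of operators $S_\ph$, with $\ph\in\cK^p_r$ non-zero,
$r<k$, and the pairs $(p,r)$ distinct. Let $m$ be the largest value of
$p+2r$ that occurs. By \eqref{harm}, the symbol of degree $m$ of the sum
is not in $Q^k\cS$. By \eqref{symb} the sum is not trivial, and so the
map is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Cover $M$ by connected conformally flat charts $U$. We claim that
Definition \ref{can} depends only on the conformal structure of $U$. The
algebra $\fg$ is that of all conformal Killing fields on $U$. The map
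$\mu$ regards vector fields as functions on $T^*U$, and $\pi_w$ is given
by the Lie derivative on $\cE[w]$. The space $N_m$ is the unique
invariant complement to $\ker\mu$. Finally, $Q^r\ph$ is a function on
$T^*U$ independent of the scale, since $Q$ has weight $-2$ and $\ph$ has
weight $2r$. This proves the claim.

The construction also commutes with restriction to connected open
subsets. Hence the operators $S_\ph$ and $S'_\ph$ defined in the charts
agree on overlaps, and patch together on $M$. The remaining assertions
follow from Theorem \ref{main}, applied in each chart.
\end{proof}

\section{The algebra of symmetries}\label{algsec}

We first find the kernel of $\pi_w$, for arbitrary $w$, and then divide
by the trivial symmetries.

The metric $h$ induces an invariant form on $\fg=\Lambda^2\V$, given by
\[
(a\wedge b,c\wedge d)=h(a,c)h(b,d)-h(a,d)h(b,c).
\]
Since $(E,E)=-1$ and $\langle E,E\rangle=2n$, the Killing form is
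$-2n(\,,)$. So $\Omega=-\frac1{4n}e_{AB}\otimes e^{AB}$. The summand
$\Lambda^4\V$ of \eqref{gg} is spanned by the tensors
$e_{[AB}\otimes e_{CD]}$. From $L_{AB}=X_A\pa_B-X_B\pa_A$ we obtain
\[
L_{[AB}L_{CD]}=0,\qquad
-\tfrac12L_{AB}L^{AB}=\Theta(\Theta+n)-h(X,X)\,\pa^A\pa_A,
\]
where $\Theta=X^A\pa_A$. Restricting to the null cone gives
\begin{equation}\label{rel}
\pi_w(\Lambda^4\V)=0,\qquad \pi_w(\Omega)=\frac{w(w+n)}{2n}.
\end{equation}

Using $(\,,)$ we view $\bigodot\fg$ as the algebra of polynomials on
$\Lambda^2\V$. Then $\Lambda^4\V$ is the span of the Pl\"ucker quadrics
$\omega_{[AB}\omega_{CD]}$, and $\Omega(X\wedge Y)$ is a non-zero
multiple of the Gram determinant
\[
\Gamma(X,Y)=h(X,X)h(Y,Y)-h(X,Y)^2 .
\]
We use the two fundamental theorems for $SL_2(\C)$ acting on pairs
$(X,Y)$ of vectors in $\V_\C$; see \cite[Chapter II]{We} or
\cite[Chapter 9]{Fu}. The first says that every invariant polynomial has
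the form $F(X\wedge Y)$, for a polynomial $F$ on $\Lambda^2\V_\C$. The
second says that $F(X\wedge Y)$ vanishes identically if and only if $F$
lies in the ideal generated by the Pl\"ucker quadrics.

\begin{lemma}\label{moment}
The ideal $\ker\mu\subset\bigodot\fg$ is generated by $\Lambda^4\V$ and
$\Omega$.
\end{lemma}

\begin{proof}
These elements lie in $\ker\mu$, as we see by taking symbols in
\eqref{rel}. For the converse we may complexify. The image of $\mu$
consists of polynomials in $(x,\xi)$, and Section \ref{confalg} shows
that the value of $\mu(F)$ at $x=0$ is $F(e_0\wedge\xi)$. So the elements
of $\ker\mu$ vanish at $e_0\wedge\xi$ for all $\xi\in\C^n$. Since
$\ker\mu$ is $\fg$-invariant, they vanish on the $SO(\V_\C)$-orbits of
these points.

Suppose that $\Gamma(X,Y)=0$ and $X\wedge Y\neq0$. The plane spanned by
$X$ and $Y$ is degenerate, so $X\wedge Y=X'\wedge Y'$ with $X'$ null and
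orthogonal to $Y'$. An element of $SO(\V_\C)$ moves $X'$ to $e_0$. It
moves $Y'$ into $e_0^\perp=\C e_0\oplus\C^n$, and hence $X\wedge Y$ to
some $e_0\wedge\xi$. Thus, for $F\in\ker\mu$, the polynomial
$F(X\wedge Y)$ vanishes wherever $\Gamma$ does.

Now $\Gamma$ is irreducible. Indeed, for non-null $X$ the quadratic form
$\Gamma(X,\cdot)$ has rank $n+1$ and so is irreducible, and similarly
with $X$ and $Y$ exchanged. A proper factorisation would therefore have
the form $\Gamma_1(X)\Gamma_2(Y)$, which contradicts $\Gamma(X,X)=0$. By
the Nullstellensatz, $\Gamma$ divides $F(X\wedge Y)$. The quotient is
$SL_2$-invariant, so the first fundamental theorem provides $F_1$ such
that $F-\Omega F_1$ vanishes on all $X\wedge Y$. By the second,
$F-\Omega F_1$ lies in the ideal generated by $\Lambda^4\V$.
\end{proof}

\begin{proposition}\label{kernel}
The kernel of $\pi_w$ is the two-sided ideal $J_w$ of $\bigotimes\fg$
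generated by
\begin{equation}\label{three}
u\otimes v-v\otimes u-[u,v]\quad(u,v\in\fg),\qquad
\Lambda^4\V,\qquad \Omega-\frac{w(w+n)}{2n}.
\end{equation}
For $w=k-\frac n2$ it is also generated by the elements \eqref{gen}.
\end{proposition}

\begin{proof}
We have $J_w\subseteq\ker\pi_w$ by \eqref{rel}. Let $Z\in\ker\pi_w$ have
degree at most $m$. Modulo the commutator relations in \eqref{three} and
terms of lower degree, $Z$ equals some $F\in\odot^m\fg$. Then
$\mu(F)=\sigma_m(\pi_w(Z))=0$. By Lemma \ref{moment},
$F=\sum F_i\odot R_i$ with $F_i\in\odot^{m-2}\fg$ and
$R_i\in\Lambda^4\V\oplus\R\Omega$. Modulo the commutator relations and
terms of lower degree, this is $\sum F_i\otimes R_i$. Each $R_i$ is
congruent to a scalar modulo $J_w$. So $Z$ is congruent modulo $J_w$ to
an element of $\ker\pi_w$ of degree less than $m$, and $Z\in J_w$ by
induction.

The component of $u\otimes v$ in $\R\Omega$ is
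$\langle u,v\rangle\Omega/\dim\fg$, and $\dim\fg=\frac12(n+1)(n+2)$. For
$w=k-\frac n2$ we have $4w(w+n)=-(n-2k)(n+2k)$. So, by \eqref{gg}, the
element \eqref{gen} equals
\[
\tfrac12\bigl(u\otimes v-v\otimes u-[u,v]\bigr)
+(u\otimes v)_{\Lambda^4\V}
+\frac{\langle u,v\rangle}{\dim\fg}\Bigl(\Omega-\frac{w(w+n)}{2n}\Bigr).
\]
This depends linearly on $u\otimes v$. Evaluating it on each summand of
\eqref{gg} shows that \eqref{gen} and \eqref{three} have the same span.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
Put $\pi=\pi_{k-n/2}$ and $\cU=\pi(\bigotimes\fg)$. This algebra consists
of symmetries, and it contains all the $S_\ph$. By Theorem \ref{main},
\[
\cA_k\cong\cU/\cI,\qquad \cI=\cU\cap\cD\Delta^k .
\]
By Proposition \ref{kernel}, $\cU$ is the quotient of $\bigotimes\fg$ by
the relations \eqref{gen}. It remains to show that $\pi$ maps the image
of $\boxtimes^{2k}\V$ to a generating set of the ideal $\cI$.

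Every two-sided ideal of $\cU$ is a $\fg$-submodule, and is a sum of
finite dimensional ones because $\bigotimes\fg$ is. So Lemma
\ref{generate} applies, and $\cI$ is generated by its elements with
constant coefficients. If $T\Delta^k$ has constant coefficients, then so
does $T$, since $[\pa_a,T]\Delta^k=0$. Such a $T$ is a polynomial in the
translations and lies in $\cU$. Hence $\cI$ is the two-sided ideal of
$\cU$ generated by $\Delta^k$.

The map \eqref{incl} sends $e_\infty^{2k}\in\boxtimes^{2k}\V$ to
$(g^{ab}\pa_a\odot\pa_b)^k\in\odot^{2k}\ft$, and $\pi$ sends this to
$\Delta^k$. As $\boxtimes^{2k}\V$ is irreducible, its image in $\cU$ is
the $\fg$-module generated by $\Delta^k$. It therefore generates the
ideal $\cI$, as required.

Finally, any embedding of $\boxtimes^{2k}\V$ in $\odot^{2k}\fg$ sends
$e_\infty^{2k}$ to an $\so(s,s')$-invariant vector on which $E$ acts by
$-2k$. By \eqref{eigen} this vector is a multiple of
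$(g^{ab}\pa_a\odot\pa_b)^k$. So the copy of $\boxtimes^{2k}\V$ is unique,
and it is the one used in \cite{GS}.
\end{proof}

\end{document}
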